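\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Short exponential sums modulo $p^m$ for Deligne polynomials}
\author{Claude}
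\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an integer polynomial of degree $d$ in $n$ variables whose leading form has a critical locus of dimension $s$. Nguyen bounded the complete exponential sums of $f$ modulo $p^m$ with the exponent $(n-s)/(2(d-1))$, and the conjectured exponent is $(n-s)/d$. We show that in large degree almost all of the conjectured cancellation already occurs in very short sums. As $d\to\infty$, the exponent $(1-o(1))(n-s)/d$ holds for the sum over any box of side $p^{o(m)}$, for all $n$ and all primes $p$, and more generally for all sufficiently powerful moduli. This exponent is asymptotically optimal. For such sums Birch's method gives $(n-s)/(2^{d-1}(d-1))$, while completing the sum gives nothing, even with the conjectured bound. We also prove a short-sum estimate valid in every degree. As an application, we count the solutions of $f\equiv0 \bmod p^m$ in boxes of side $p^{o(m)}$ when $n-s>(1+o(1))d$.
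\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f\in\ZZ[x_1,\dots,x_n]$ have degree $d>1$. We write $f_d$ for its leading form and $s$ for the dimension of $\{x\in\CC^n\mid\nabla f_d(x)=0\}$. If $s=0$, then $f$ is called a Deligne polynomial. With $e(z)=\exp(2\pi iz)$ and coprime integers $a$ and $N\geq1$, put
$$E_f(a/N)=N^{-n}\sum_{x\in(\ZZ/N\ZZ)^n}e\big(af(x)/N\big).$$
For large primes $p$, the work of Deligne \cite{Deligne} and Katz \cite{Katz} gives $|E_f(a/p)|\leq(d-1)^{n-s}p^{-(n-s)/2}$. For general moduli, Cluckers and Nguyen \cite{CN} proposed the following form of Igusa's conjecture.

\begin{conj}\label{conj1}
For every $\varepsilon>0$ one has $|E_f(a/N)|\leq C_{f,\varepsilon}N^{-(n-s)/d+\varepsilon}$.
\end{conj}

This holds when $n-s\leq d$ and when $n\leq4$, see \cite{CMN,CN}. For recent work on weighted homogeneous polynomials see \cite{NY}. The best general result that we know in the literature is the main theorem of \cite{Nguyen}, which we state over $\QQ$.

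\begin{thm}[Nguyen]\label{Nguyen}
Let $Y$ be a subscheme of $\mathbb A^n_\ZZ$. For all large primes $p$, all $m\geq2$ and all $a$ prime to $p$,
$$\Big|p^{-mn}\sum_{x\in(\ZZ/p^m\ZZ)^n,\ \overline x\in Y(\FF_p)}e\big(af(x)/p^m\big)\Big|\leq C_{f,Y}\,p^{-\frac{m(n-s)}{2(d-1)}}.$$
Moreover, Conjecture \ref{conj1} holds with $(n-s)/(2(d-1))$ in place of $(n-s)/d$.
\end{thm}

In these statements $x$ runs over a complete system of residues. We ask how much of the cancellation remains when $x$ is confined to a small box. A \emph{box of size $P$} is a product of $n$ sets of consecutive integers, each with at most $P$ elements. A \emph{residual weight} is a function $\Phi:\ZZ^n\to\CC$ with $|\Phi|\leq1$ that depends only on $x$ modulo $\rad(N)=\prod_{p\mid N}p$. The condition $\overline x\in Y(\FF_p)$ defines such a weight. For a box $\cB$, a residual weight $\Phi$ and $g\in\RR[x_1,\dots,x_n]$, we set
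$$S_f(a/N;\cB,\Phi,g)=\sum_{x\in\cB}\Phi(x)\,e\Big(\frac{af(x)}N+g(x)\Big).$$

Bounds for complete sums say little about these sums. Completion costs a factor $(N/P)^n$, so even Conjecture \ref{conj1}, made uniform in the linear terms of $f$, is of no use when $P\leq N^{1-1/d}$. Birch's method \cite{Birch} applies to the unweighted sum as soon as $P\geq N^{2/d}$, but its exponent is $(n-s)/(2^{d-1}(d-1))$. For powerful moduli there is also the one-variable method of Postnikov \cite{Postnikov}, developed in \cite{Gallagher,Iwaniec}. Applied along lines, it yields a saving that does not grow with $n$.

Our main result keeps almost the whole conjectured exponent in boxes whose size is a small power of the modulus. Recall that $N$ is \emph{$m_0$-full} if $p^{m_0}\mid N$ for every prime $p\mid N$.

\begin{thmA}
Let $\ell\geq3$ be an integer and suppose that $d\geq\ell^{100\ell^4}$. There is a constant $C$, depending only on $f_d$ and $\ell$, with the following property. If $N$ is $8\ell^6$-full, $a$ is prime to $N$ and $P\geq N^{1/\ell}$, then
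$$|S_f(a/N;\cB,\Phi,g)|\leq C\,P^n\,N^{-\left(1-\frac2\ell\right)\frac{n-s}d}$$
for every box $\cB$ of size $P$, every residual weight $\Phi$ and every real polynomial $g$ of degree at most $\ell$.
\end{thmA}

One may take $1/\ell=O\big((\log\log d/\log d)^{1/4}\big)$. There is no condition on $n$, and no prime is excluded. The factor $1-2/\ell$ cannot be replaced by a number greater than $1$ (Remark \ref{optimal}). For $\ell\geq5$ the exponent exceeds that of Theorem \ref{Nguyen}, which is recovered in a stronger form by taking $P=N$ (Corollary \ref{complete}).

The proof begins as in Postnikov's method. On a progression $u+r\ZZ^n$ with $N\mid r^{k+1}$, the phase has degree at most $k$, where $k$ depends only on $\ell$. Weyl differencing therefore costs a constant that does not depend on $d$. However, it sees only the terms of degree $k$, whose denominator is a small part of $N$. We reach the terms of degree $\ell+1$, whose denominator is nearly $N$, by repeatedly subtracting a shifted multilinear form. This device comes from the study of Gowers norms of polynomial phases, where one passes from a biased multilinear form to a correlation with a polynomial of lower degree; see \cite{GT,MM} for that subject.

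If the sum over the progression is large, we obtain in this way a system of congruences that is affine in each of several auxiliary vectors and has many solutions. Linear algebra then produces a solution involving few free parameters. We eliminate these parameters with an auxiliary polynomial, in the spirit of the determinant method \cite{BP,HB}, and conclude that few classes $u$ can give a large sum. When there are no parameters, this last step is an arithmetic counterpart of the inequality $\operatorname{lct}(J_f)\geq(n-s)/(d-1)$ used in \cite{Nguyen}.

A shorter argument gives a bound in every degree.

\begin{thmB}
Let $2\leq k\leq d$ and $\varepsilon>0$. Let $N,r$ be positive integers with $N\mid r^{k+1}$, and put $Q=N/\gcd(N,r^k)$. If $a$ is prime to $N$ and $P\geq rQ$, then
$$|S_f(a/N;\cB,\Phi,g)|\leq C\,P^n\,Q^{-\frac{n-s}{2^{k-1}(d-1)}+\varepsilon}$$
for every box $\cB$ of size $P$, every residual weight $\Phi$ and every real polynomial $g$ of degree less than $k$. The constant $C$ depends only on $f_d$ and $\varepsilon$.
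\end{thmB}

For $N=r^{k+1}$ this is the exponent $(n-s)/(2^{k-1}(k+1)(d-1))$ in the range $P\geq N^{2/(k+1)}$. Putting $k=1$ in this expression gives the exponent of Theorem \ref{Nguyen}.

Theorem A has the following consequence for congruences. Write
$$\mathfrak S_p(f)=\lim_{m\to\infty}p^{-m(n-1)}\#\{x\in(\ZZ/p^m\ZZ)^n\mid f(x)=0\}$$
for the local density. When the limit exists, it is positive if $f$ has a nonsingular zero in $\ZZ_p^n$.

\begin{thmC}
Let $\ell$ and $d$ be as in Theorem A, and suppose that $n-s>\frac{\ell}{\ell-2}\,d$. Then $\mathfrak S_p(f)$ exists for every prime $p$. Moreover, there is $\tau=\tau(n-s,d,\ell)>0$ such that
$$\#\{x\in\cB\mid f(x)\equiv0\bmod p^m\}=\frac{P^n}{p^m}\big(\mathfrak S_p(f)+O(p^{-\tau m})\big)$$
for all $m\geq24\ell^7$ and all cubes $\cB$ with exactly $P\geq p^{m/\ell}$ integers on each side. The implied constant depends only on $f_d$ and $\ell$.
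\end{thmC}

The condition on $n-s$ is asymptotically the best possible, since the local density of a form in fewer than $d$ variables is infinite.

\begin{rem}
The ideal statement would be the exponent $(n-s)/d$ for all $d$ and all $P\geq N^{2/d}$. We do not prove this, nor do we prove Conjecture \ref{conj1}. The threshold for $d$ in Theorem A is very large, and we have not tried to optimize it.
\end{rem}

\section{Preliminaries}\label{setup}

\subsection{Notation and division into progressions}
We put $b=n-s$, so that $b\geq1$. We write $N=\prod_pp^{m_p}$, and $\omega(N)$ is the number of primes dividing $N$. Implied constants may depend on $f_d$ and on the parameters $\ell,k,\varepsilon$. They never depend on $N$, $a$, $P$, $\cB$, $\Phi$, $g$ or the lower order terms of $f$. The notation $X\lessapprox Y$ means that $X\ll_\varepsilon N^\varepsilon Y$ for every $\varepsilon>0$. In particular, $C^{\omega(N)}\lessapprox1$ for every constant $C$.

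We use $|x|$ for the maximum norm on $\RR^n$ and $\|z\|$ for the distance from $z\in\RR$ to $\ZZ$. The standard basis of $\ZZ^n$ is $\be_1,\dots,\be_n$. Haar measure is normalized by $\vol(\ZZ_p^n)=1$.

For a polynomial $F$, let $T_i[F]$ be the symmetric $i$-linear form such that $T_i[F](x,\dots,x)$ is the homogeneous part of degree $i$ of $F$. If $F$ has integer coefficients, then so has $i!\,T_i[F]$. For a real polynomial $F$ and a positive integer $H$, put
$$S_H(F)=\max_{\cB\subset[0,H)^n}\Big|H^{-n}\sum_{x\in\cB}e(F(x))\Big|\leq1,$$
where the maximum is over boxes.

\begin{lem}\label{progressions}
Let $r,H$ be positive integers with $\rad(N)\mid r$ and $rH\leq2P$. For $u\in\ZZ^n$ put
$$F_u(x)=\frac aNf(u+rx)+g(u+rx).$$
If $\cB$ is a box of size $P$ and $\Phi$ is a residual weight, then there is a complete system $\cU_0\subset\ZZ^n$ of residues modulo $r$ such that
$$|S_f(a/N;\cB,\Phi,g)|\leq(3P)^n\,r^{-n}\sum_{u\in\cU_0}S_H(F_u).$$
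\end{lem}

\begin{proof}
Cover $\cB$ by at most $(3P/(rH))^n$ disjoint cubes $x_0+[0,rH)^n$. The points of $\cB$ in such a cube are the points $u+rx$, where $u\in x_0+[0,r)^n$ and $x$ runs over a box in $[0,H)^n$ depending on $u$. Since $\Phi(u+rx)=\Phi(u)$, the cube contributes at most $H^n\sum_uS_H(F_u)$. Choose the cube for which this quantity is largest.
\end{proof}

\subsection{Weyl differencing}
We use Davenport's shrinking lemma in the following form.

\begin{lem}[{\cite[Lemma 12.6]{Davenport}}]\label{shrink}
Let $A$ be a real symmetric $n\times n$ matrix. Let $R(X,\eta)$ be the number of $y\in\ZZ^n$ with $|y|<X$ and $\|(Ay)_\nu\|<\eta$ for all $\nu$. If $X\geq2$, $0<\eta\leq1/X$ and $0<\zeta\leq1$, then $R(\zeta X,\zeta\eta)\gg_n\zeta^nR(X,\eta)$.
\end{lem}

The next lemma is due to Davenport and Birch \cite{Birch}. We recall the argument, since we need it for inhomogeneous real polynomials.

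\begin{lem}\label{Weyl}
Let $i\geq2$, let $F$ be a real polynomial of degree at most $i$, and let $1\leq X\leq2H$. Among the tuples of integer vectors $y_2,\dots,y_i$ of norm less than $X$, the proportion satisfying
$$\big\|i!\,T_i[F](\be_\nu,y_2,\dots,y_i)\big\|<X^{i-1}(2H)^{-i}\qquad(1\leq\nu\leq n)$$
is $\gg_{n,i}(\log2H)^{-n}S_H(F)^{2^{i-1}}$.
\end{lem}

\begin{proof}
Put $L_\nu(y)=i!\,T_i[F](\be_\nu,y_2,\dots,y_i)$. Differencing $i-1$ times and summing the resulting linear phase over a box gives
$$S_H(F)^{2^{i-1}}\ll H^{-ni}\sum_{|y_2|,\dots,|y_i|<H}\ \prod_{\nu=1}^n\min\big(H,\|L_\nu(y)\|^{-1}\big).$$
Fix $y_3,\dots,y_i$. Let $R$ be the number of $y_2$ with $|y_2|<2H$ and $\|L_\nu(y)\|<1/(2H)$ for all $\nu$. Divide $(\RR/\ZZ)^n$ into half-open cubes of side $1/(2H)$. By taking differences, we see that each cube contains $(L_\nu(y))_\nu$ for at most $R$ vectors $y_2$ with $|y_2|<H$. Hence the sum over $y_2$ is $\ll R(H\log2H)^n$. This proves the case $X=2H$.

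For general $X$, apply Lemma \ref{shrink} with $\zeta=X/(2H)$ to $y_2,\dots,y_i$ in turn.
\end{proof}

\subsection{A sublevel set estimate}
The following is a $p$-adic version of a standard estimate; compare \cite{CCW}.

\begin{lem}\label{sublevel}
Let $G\in\QQ_p[u_1,\dots,u_b]$ have leading term $(u_1\cdots u_b)^\Gamma$ in the lexicographic order, where $\Gamma\geq1$. For $0<\theta<1$,
$$\int_{\ZZ_p^b}|G(u)|_p^{-\theta/\Gamma}\,du\leq(1-2^{\theta-1})^{-b}.$$
\end{lem}

\begin{proof}
Let $\alpha\in\overline\QQ_p$, and let $\alpha_0$ be a point of $\ZZ_p$ nearest to $\alpha$. Then $|x-\alpha|_p\geq|x-\alpha_0|_p$ on $\ZZ_p$, so
$$\int_{\ZZ_p}|x-\alpha|_p^{-\theta}dx\leq\frac{1-p^{-1}}{1-p^{\theta-1}}\leq\frac1{1-2^{\theta-1}}.$$
By H\"older's inequality, the same bound holds for $\int|G_0|_p^{-\theta/\Gamma}$ if $G_0$ is monic of degree $\Gamma$ in one variable. Now $G$ has degree $\Gamma$ in $u_1$, and the coefficient of $u_1^\Gamma$ has leading term $(u_2\cdots u_b)^\Gamma$. Integrate over $u_1$ and use induction on $b$.
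\end{proof}

\section{Congruences with few parameters}\label{congruences}

\subsection{Sparse solutions}
For an integer vector $z=(z_\iota)$ of any length and a prime $p\mid N$, let $I_p(z)$ be the set of indices $\iota$ with $p^{m_p}\nmid z_\iota$. Define
$$\wt(z)=\prod_{p\mid N}p^{m_p\#I_p(z)}.$$
This weight is multiplicative under concatenation of vectors. At most $2^{n\omega(N)}X$ classes in $(\ZZ/N\ZZ)^n$ have weight at most $X$.

\begin{lem}\label{sparse}
Let $N>1$, $t\geq0$ and $\lambda\geq1$ be integers. Let $W,Q$ be positive integers with $W^t\mid Q\mid N\mid W^\lambda$. Let $\Psi:(\ZZ^n)^t\to\ZZ^n$ be a polynomial map with integer coefficients that is affine in each of its $t$ vector arguments. Let $\cC_1,\dots,\cC_t\subset\ZZ^n$ be cubes with at least $W$ integers on each side. Suppose that $\Psi\equiv0\bmod Q$ on a proportion at least $\gamma>0$ of $\cC_1\times\dots\times\cC_t$.

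Then for every $c\in(\ZZ^n)^t$ there is $z\in(\ZZ^n)^t$ such that
$$\Psi(c+z)\equiv0\bmod Q/W^t\quad\text{and}\quad\wt(z)\leq C^{\omega(N)}\gamma^{1-(1+\lambda)^t},$$
where $C$ depends only on $n,t,\lambda$.
\end{lem}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. For $x'\in\cC_2\times\dots\times\cC_t$, write $\Psi(x_1,x')=Ax_1+\xi$, where the integer matrix $A$ and the vector $\xi$ depend on $x'$. Call $x'$ \emph{good} if
\begin{equation}\label{linear}
Ax_1+\xi\equiv0\bmod Q
\end{equation}
holds on a proportion at least $\gamma/2$ of $\cC_1$. At least a proportion $\gamma/2$ of all $x'$ are good.

Fix a good $x'$. For $p\mid N$, put $w_p=\ord_pW$ and $q_p=\ord_p(Q/W)$. Let $K_p$ be the number of diagonal entries in the Smith normal form of $A$ that are not divisible by $p^{q_p}$. In the corresponding basis, the difference of two solutions of \eqref{linear} has $K_p$ specified coordinates divisible by $p^{w_p}$. So the solutions lie in at most $W^n\prod_pp^{-w_pK_p}$ classes modulo $W$. Each class occupies a proportion at most $(2/W)^n$ of $\cC_1$. Thus $\prod_pp^{w_pK_p}\leq2^{n+1}/\gamma$. Since $m_p\leq\lambda w_p$, it follows that
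$$\prod_pp^{m_pK_p}\leq X:=(2^{n+1}/\gamma)^\lambda.$$

The image of $A$ in $(\ZZ/p^{q_p}\ZZ)^n$ can be generated by $K_p$ elements. By Nakayama's lemma, it is generated by $K_p$ of the columns of $A$. It contains $Ac_1+\xi$, because \eqref{linear} is solvable. The Chinese remainder theorem now gives $z_1\in\ZZ^n$ with $\wt(z_1)\leq X$ and $\Psi(c_1+z_1,x')\equiv0\bmod Q/W$.

There are at most $2^{n\omega(N)}X$ possibilities for $z_1$ modulo $N$. Hence a single $z_1$ serves for a proportion at least $\gamma'=C_1^{-\omega(N)}\gamma^{1+\lambda}$ of all $x'$, where $C_1=C_1(n,\lambda)$. Apply the induction hypothesis to $\Psi(c_1+z_1,\cdot)$, $Q/W$ and $\gamma'$. The exponent of $\gamma$ in the resulting bound for $\wt(z)$ is
$$-\lambda+(1+\lambda)\big(1-(1+\lambda)^{t-1}\big)=1-(1+\lambda)^t.\qedhere$$
\end{proof}

\subsection{Elimination of the parameters}
The next proposition shows that a small number of free parameters hardly enlarges the set on which a perturbation of $\nabla f_d$ is $p$-adically small.

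\begin{prop}\label{volume}
Let $c\neq0$, $\kappa\geq1$ and $K\geq0$ be integers, and let $0<\theta<1$. Put $D=(d-1)(\kappa+2)b$, and suppose that
\begin{equation}\label{fewparam}
\binom{D+K}K\leq\Big(\frac{\kappa+2}{\kappa+1}\Big)^b.
\end{equation}
Let $\Pi_1,\dots,\Pi_n\in\ZZ_p[u_1,\dots,u_n,w_1,\dots,w_K]$ have total degree at most $d-1$. Suppose that the homogeneous part of degree $d-1$ of $\Pi(u,0)$ is $c\nabla f_d(u)$. Then, for every integer $M\geq1$, the set
$$Z=\{u\in\ZZ_p^n\mid\Pi(u,w)\equiv0\bmod p^M\text{ for some }w\in\ZZ_p^K\}$$
satisfies
$$\vol(Z)\leq C\,p^{-\theta\frac{\kappa}{\kappa+2}\frac{bM}{d-1}},$$
where $C$ depends only on $f_d$, $c$ and $\theta$.
\end{prop}

\begin{proof}
By Bertini's theorem, the restriction of $f_d$ to a general linear subspace of dimension $b$ has no nonzero critical point. Since $\mathrm{SL}_n(\ZZ)$ is Zariski dense in $\mathrm{SL}_n$, such a subspace is spanned by the first $b$ columns of some $U\in\mathrm{SL}_n(\ZZ)$. Replace $\Pi$ by $U^{\mathsf T}\Pi(Uu,w)$, keep its first $b$ components, and fix the last $s$ coordinates of $u$. By Fubini's theorem, we are reduced to the case $n=b$, $s=0$.

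The forms $\varphi_\nu=c\,\partial f_d/\partial u_\nu$ are now a regular sequence. So $\QQ[u]/(\varphi_1,\dots,\varphi_b)$ has a basis consisting of $(d-1)^b$ monomials $\mu_i$, one of which is $1$. There is a positive integer $\Lambda=\Lambda(f_d,c)$ such that every monomial $u^\gamma$ satisfies a homogeneous identity
$$\Lambda u^\gamma=\sum_ic_i\mu_i+\sum_\nu A_\nu\varphi_\nu,\qquad c_i\in\ZZ,\quad A_\nu\in\ZZ[u].$$
Indeed, it suffices to arrange this up to the first degree in which the quotient vanishes.

For multi-indices we use $|\cdot|$ to denote the sum of the entries. The polynomial $\Pi_\nu-\varphi_\nu$ has total degree at most $d-1$, and its degree in $u$ is less than $d-1$. Induction on $|\gamma|$ therefore shows that
\begin{equation}\label{expansion}
\Lambda^{|\gamma|}u^\gamma\text{ is a $\ZZ_p$-linear combination of the }\mu_i\,\Pi^\alpha w^\beta\text{ with }|\beta|\leq|\gamma|.
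\end{equation}

Let $V\subset\ZZ_p[u]$ be the module of polynomials of degree at most $D$. Its rank is $R=\binom{D+b}b$. Put $D'=\kappa b$. For each monomial $u^\gamma\in V$, fix an expansion of $\Lambda^Du^\gamma$ as in \eqref{expansion}, and extend this choice linearly to $V$. Let $V_0$ consist of those $G\in V$ for which the coefficient of $\mu_i\Pi^\alpha w^\beta$ is divisible by $p^{M(D'-|\alpha|)}$ whenever $|\alpha|<D'$. Then
\begin{equation}\label{smallonZ}
|G(u)|_p\leq\Lambda^Dp^{-MD'}\qquad(G\in V_0,\ u\in Z).
\end{equation}

We have $\sum_{|\alpha|<D'}(D'-|\alpha|)=\binom{D'+b}{b+1}=\frac{D'}{b+1}\binom{D'+b}b$. Moreover,
$$(d-1)^b\binom{D'+b}b\leq\Big(\frac{\kappa+1}{\kappa+2}\Big)^b\frac{D^b}{b!}\leq\Big(\frac{\kappa+1}{\kappa+2}\Big)^bR.$$
Together with \eqref{fewparam}, this gives
$$\operatorname{length}(V/V_0)\leq(d-1)^b\binom{D+K}K\frac{MD'}{b+1}\binom{D'+b}b\leq\frac{MD'R}{b+1}.$$

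Choose a basis $(G_\gamma)_{|\gamma|\leq D}$ of $V_0$ that is triangular for the lexicographic order, with leading terms $p^{a_\gamma}u^\gamma$. Then $\sum_\gamma a_\gamma=\operatorname{length}(V/V_0)$. The product $G=\prod_\gamma p^{-a_\gamma}G_\gamma$ has leading term $(u_1\cdots u_b)^\Gamma$ with $\Gamma=DR/(b+1)$, since each coordinate of $\gamma$ has mean $D/(b+1)$. By \eqref{smallonZ}, every $u\in Z$ satisfies
$$|G(u)|_p\leq\Lambda^{DR}p^{-MD'Rb/(b+1)},\quad\text{that is,}\quad|G(u)|_p^{1/\Gamma}\leq\Lambda^{b+1}p^{-bMD'/D}.$$
Lemma \ref{sublevel} now yields $\vol(Z)\leq(1-2^{\theta-1})^{-b}\Lambda^{b+1}p^{-\theta bMD'/D}$, which is the assertion.
\end{proof}

\section{Uniform bound for short exponential sums}\label{bound}

We first show how to lower the degree of a phase without discarding its lower order terms. For a polynomial $F$ of degree at most $i$ and $h=(h_1,\dots,h_i)\in(\ZZ^n)^i$, put
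$$(\cR_{i,h}F)(x)=F(x)-T_i[F](x+h_1,\dots,x+h_i).$$
This polynomial has degree at most $i-1$. The operator $\cR_{i,h}$ is linear and fixes all polynomials of degree less than $i$.

\begin{lem}\label{lowering}
Let $i\geq2$, and let $F$ be a real polynomial of degree at most $i$. The average of $S_H(\cR_{i,h}F)$ over $|h_1|,\dots,|h_i|\leq3\,i!\,H$ is
$$\gg_{n,i}(\log2H)^{-n}S_H(F)^{1+2^{i-1}}.$$
\end{lem}

\begin{proof}
Write $T=T_i[F]$, and consider
$$\beta=\sum_{|y_2|,\dots,|y_i|<2\,i!\,H}\ \sum_{z,z'\in[0,H)^n}e\big(-T(z-z',y_2,\dots,y_i)\big).$$
The inner sum is a squared absolute value. It is at least $(2H/\pi)^{2n}$ if $\|T(\be_\nu,y_2,\dots,y_i)\|<1/(2H)$ for all $\nu$. We obtain tuples with this property from Lemma \ref{Weyl} with $X=2H$, on multiplying $y_2$ by $i!$. Hence
\begin{equation}\label{beta}
\beta\gg H^{n(i+1)}(\log2H)^{-n}S_H(F)^{2^{i-1}}.
\end{equation}

Let $\cB\subset[0,H)^n$ be a box at which $S_H(F)$ is attained. In the product $\beta\sum_{x\in\cB}e(F(x))$, substitute $z=x+z'+h_1$ and $y_\iota=x+h_\iota$ for $2\leq\iota\leq i$. The phase becomes $(\cR_{i,h}F)(x)$. For fixed $z'$ and $h$, the variable $x$ runs over a box contained in $\cB$. This box is empty unless all $|h_\iota|\leq3\,i!\,H$. Therefore
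$$\beta\,H^nS_H(F)\leq H^{2n}\sum_hS_H(\cR_{i,h}F),$$
and the lemma follows from \eqref{beta}.
\end{proof}

Until the end of the proof of Theorem A we assume its hypotheses. We may also assume that $N$ is large in terms of $\ell$. Put
$$j=\ell+1,\qquad k=2\ell^2,\qquad t=(j-1)+\sum_{i=j+1}^ki\leq k^2.$$
Then $k\geq18$ and $m_p\geq k^3$ for all $p\mid N$. Also $d\geq k^{8k^2}$, since $k\leq\ell^3$. Define
$$r=\prod_{p\mid N}p^{\lceil m_p/(k+1)\rceil},\qquad W=\prod_{p\mid N}p^{\lfloor m_p/k^3\rfloor},\qquad Q=N/r^j,\qquad H=\lceil N^{1/\ell}/r\rceil.$$
We have $N\mid r^{k+1}$ and $N\mid W^{2k^3}$. Both $\ord_pr$ and $t\ord_pW$ are at most $m_p/k$. It follows that $Q$ is an integer divisible by $W^t$, and that
\begin{equation}\label{Mp}
M_p:=\ord_p(Q/W^t)\geq\Big(1-\frac{j+1}k\Big)m_p\geq\Big(1-\frac1\ell\Big)m_p.
\end{equation}
Moreover,
\begin{equation}\label{sizes}
W\leq N^{1/k}\leq H,\qquad N^{1/\ell}\leq rH\leq2N^{1/\ell}.
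\end{equation}

Let $f^{[i]}(u;x)$ be the part of $f(u+x)$ that is homogeneous of degree $i$ in $x$, and put
$$G_u(x)=\sum_{i=j}^kr^{i-j}f^{[i]}(u;x).$$
For $h=(h^{(k)},\dots,h^{(j+1)})$ with $h^{(i)}\in(\ZZ^n)^i$, write $\cR_h=\cR_{j+1,h^{(j+1)}}\circ\dots\circ\cR_{k,h^{(k)}}$. Put $\Delta=\prod_{i=j+1}^ki!$. For $y=(y_2,\dots,y_j)$, define
$$\Psi(u;h,y)=\Big(\Delta\,j!\,T_j[\cR_hG_u](\be_\nu,y_2,\dots,y_j)\Big)_{1\leq\nu\leq n}.$$
The tuple $(h,y)$ consists of $t$ vectors. For $v\in\ZZ^n$, the notation $h+v$ or $y+v$ means that $v$ is added to every vector of the tuple.

\begin{lem}\label{Psi}
The map $\Psi$ has the following properties.
\begin{itemize}
\item[(i)] Its components are polynomials in $u,h,y$ with integer coefficients, affine in each of the $t$ vectors of $(h,y)$.
\item[(ii)] They have total degree at most $d-1$. The homogeneous part of degree $d-1$ of $\Psi(u;0,(u,\dots,u))$ is $\Delta\frac{(d-1)!}{(d-j)!}\nabla f_d(u)$.
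\item[(iii)] $\Psi(u+rv;h+v,y)\equiv\Psi(u;h,y)\bmod Q$ for all integral $u,v,h,y$.
\end{itemize}
\end{lem}

\begin{proof}
The operator $i!\,\cR_{i,h^{(i)}}$ preserves integrality and is affine in each vector of $h^{(i)}$. Different factors of $\cR_h$ involve different vectors. This gives (i).

The polynomial $G_u(x)$ has total degree at most $d$ in $(u,x)$, and none of the operators raises the total degree in $(u,h,x)$. So the coefficients of $T_j[\cR_hG_u]$ have degree at most $d-j$ in $(u,h)$. For $h=0$ the operators simply delete the terms of degree greater than $j$. Hence $j!\,T_j[\cR_0G_u]$ is the $j$-th derivative $D^jf(u)$, and (ii) follows from Euler's identity.

For (iii), expand $f(u+rv+rx)$ at $u$ and at $u+rv$. This shows that in degrees at least $j$, the coefficients of $G_{u+rv}(x)$ and $G_u(x+v)$ agree modulo $r^{k+1-j}$, which is a multiple of $Q$. Terms of degree less than $j$ do not affect $T_j[\cR_h\,\cdot\,]$. Next, the definition gives
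$$\cR_{h+v}\big(G_u(\cdot+v)\big)=(\cR_hG_u)(\cdot+v).$$
Finally, $\cR_hG_u$ has degree at most $j$, so translating it does not change its part of degree $j$.
\end{proof}

Let $\cC$ be the product of $t$ cubes defined as follows: the vectors of $h^{(i)}$ have norm at most $3\,i!\,H$, and the vectors of $y$ have norm less than $N^{1/k}$. By \eqref{sizes}, each cube has at least $W$ integers on each side. Let $F_u$ be as in Lemma \ref{progressions}.

\begin{prop}\label{many}
If $S_H(F_u)\geq N^{-b/d}$, then $\Psi(u;h,y)\equiv0\bmod Q$ for a proportion $\gtrapprox N^{-2^tb/d}$ of the tuples $(h,y)\in\cC$.
\end{prop}

\begin{proof}
Since $N\mid r^{k+1}$ and $\deg g<j$, the polynomial $F_u$ is congruent modulo $\ZZ[x]$ to $F=aG_u/Q+g_u$, where $g_u$ is real of degree less than $j$. Thus $S_H(F)=S_H(F_u)$ and $\cR_hF=(a/Q)\cR_hG_u+g_u$.

Apply Lemma \ref{lowering} for $i=k,\dots,j+1$. Then apply Lemma \ref{Weyl} to $\cR_hF$, with $i=j$ and $X=N^{1/k}$. At each step use Jensen's inequality for the average over the vectors introduced earlier. The total exponent is $2^{j-1}\prod_{i=j+1}^k(1+2^{i-1})\leq2^t$. Hence a proportion $\gtrapprox N^{-2^tb/d}$ of the tuples in $\cC$ satisfy
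$$\Big\|\frac{a\Psi_\nu(u;h,y)}{\Delta Q}\Big\|<N^{\ell/k}(2H)^{-j}\leq N^{1/(2\ell)}r^jN^{-j/\ell}=\frac{N^{-1/(2\ell)}}Q\qquad(1\leq\nu\leq n).$$
For large $N$ the right side is less than $1/(\Delta Q)$, so the left side is zero. Since $a$ is prime to $Q$, the congruence follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \eqref{sizes}, Lemma \ref{progressions} applies. Let $\cU$ be the set of $u\in\cU_0$ with $S_H(F_u)\geq N^{-b/d}$. Then
\begin{equation}\label{split}
|S_f(a/N;\cB,\Phi,g)|\ll P^n\big(N^{-b/d}+r^{-n}\#\cU\big).
\end{equation}
Here $r^{-n}\#\cU$ is the density of the set $\cU+r\ZZ^n$ in $\ZZ^n$, and it remains to bound this density.

Write $z=(z',z'')\in(\ZZ^n)^t$ in the same way as $(h,y)$, and put
$$\Pi(x,z)=\Psi(x;z',z''+x).$$
Let $x=u+rv$ with $u\in\cU$ and $v\in\ZZ^n$. By Proposition \ref{many}, we may apply Lemma \ref{sparse} to $\Psi(u;\cdot)$ with $\lambda=2k^3$. We take the base point $c$ whose $h$-vectors all equal $-v$ and whose $y$-vectors all equal $x$. We obtain $z$ with $\Psi(u;z'-v,z''+x)\equiv0\bmod Q/W^t$. By Lemma \ref{Psi}(iii),
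\begin{equation}\label{relation}
\Pi(x,z)\equiv0\bmod Q/W^t,\qquad\wt(z)\lessapprox N^{(2+4k^3)^tb/d}\leq N^{b/(k\sqrt d)}.
\end{equation}
The last inequality holds because $(2+4k^3)^t\leq(k^4/2)^{k^2}\leq\sqrt d/k$.

For $I\subset\{1,\dots,nt\}$, let $Z_p(I)$ be the set of $x\in\ZZ_p^n$ such that $\Pi(x,z)\equiv0\bmod p^{M_p}$ for some $z\in\ZZ_p^{nt}$ supported on $I$. By \eqref{relation}, for every $x\in\cU+r\ZZ^n$ there is a family $(I_p)_{p\mid N}$ with $x\in Z_p(I_p)$ for all $p\mid N$ and
\begin{equation}\label{families}
\prod_{p\mid N}p^{m_p\#I_p}\lessapprox N^{b/(k\sqrt d)}.
\end{equation}
There are at most $2^{nt\omega(N)}\lessapprox1$ families. For each one, the set of integer points $x$ lying in all the $Z_p(I_p)$ has density $\prod_p\vol Z_p(I_p)$.

Fix a family satisfying \eqref{families}. Let $N'$ be the product of the $p^{m_p}$ for which $\#I_p>b/\sqrt d$. Then \eqref{families} gives $N'\lessapprox N^{1/k}$.

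For the other primes we use Proposition \ref{volume} with $K=\#I_p$, $\kappa=k$ and $\theta=(d-1)/d$. Its hypothesis on $\Pi$ follows from Lemma \ref{Psi}(ii). Condition \eqref{fewparam} is trivial if $K=0$. If $1\leq K\leq b/\sqrt d$, then $\binom{D+K}K\leq(6D/K)^K$. The function $\xi\log(6D/\xi)$ is increasing on $(0,D]$, so
$$\log\binom{D+K}K\leq\frac b{\sqrt d}\log\big(6(k+2)d^{3/2}\big)\leq\frac{2b\log d}{\sqrt d}\leq\frac{8b}{d^{1/4}}\leq\frac b{k+2}\leq b\log\frac{k+2}{k+1}.$$
Thus \eqref{fewparam} holds, and $\vol Z_p(I_p)\ll p^{-\frac k{k+2}\frac{bM_p}d}$ for $p\nmid N'$. By \eqref{Mp}, the product of the $p^{M_p}$ over these primes is at least $N^{1-1/\ell}/N'$. We conclude that
$$r^{-n}\#\cU\lessapprox N^{-\left(1-\frac1\ell-\frac1k\right)\frac k{k+2}\frac bd}.$$
Finally,
$$\Big(1-\frac1\ell-\frac1k\Big)\frac k{k+2}>1-\frac1\ell-\frac3k>1-\frac2\ell.$$
The strict inequality absorbs the factor $N^\varepsilon$, and the theorem follows from \eqref{split}.
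\end{proof}

\begin{cor}\label{complete}
Let $\ell$ and $d$ be as in Theorem A. For every prime $p$, every $m\geq2$, every $a$ prime to $p$ and every subset $Y\subset\FF_p^n$,
$$\Big|p^{-mn}\sum_{x\in(\ZZ/p^m\ZZ)^n,\ \overline x\in Y}e\big(af(x)/p^m\big)\Big|\ll p^{-m\left(1-\frac2\ell\right)\frac{n-s}d}.$$
\end{cor}

\begin{proof}
For $m\geq8\ell^6$ this is Theorem A with $P=N=p^m$. Otherwise $2\leq m\leq d$. The sum over a class modulo $p$ then vanishes unless $\nabla f\equiv0\bmod p$ on that class. So it suffices to show that the critical points form a proportion $\ll p^{-b}$ of $\FF_p^n$.

Take the slices and the integer $\Lambda$ from the proof of Proposition \ref{volume}, with $\Pi=\nabla f$ and $K=0$. If $p\nmid\Lambda$, then \eqref{expansion} shows that on each slice the $\mu_i$ span $\FF_p[u]/(\Pi_1,\dots,\Pi_b)$. So each slice contains at most $(d-1)^b$ critical points. The primes dividing $\Lambda$ are absorbed by the constant.
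\end{proof}

\begin{proof}[Proof of Theorem B]
Now let $k,r,Q$ be as in Theorem B. Note that $Q\mid r$. Apply Lemma \ref{progressions} with $H=Q$. Modulo $\ZZ[x]$, the polynomial $F_u$ has degree at most $k$, and its part of degree $k$ is $(a'/Q)f^{[k]}(u;x)$ with $a'$ prime to $Q$. By Lemma \ref{Weyl} with $X=2Q$ and Jensen's inequality,
$$\Big(r^{-n}\sum_{u\in\cU_0}S_H(F_u)\Big)^{2^{k-1}}\ll(\log2Q)^n\,\varrho,$$
where $\varrho$ is the proportion of $(u,y_2,\dots,y_k)$ modulo $Q$ such that
$$D^kf(u)(\be_\nu,y_2,\dots,y_k)\equiv0\bmod Q\qquad(1\leq\nu\leq n).$$

Substitute $y_\iota=u+z_\iota$ and fix $z_2,\dots,z_k$. This gives a system in $u$ of degree $d-1$ whose leading part is $\frac{(d-1)!}{(d-k)!}\nabla f_d(u)$. At each prime dividing $Q$, apply Proposition \ref{volume} with $K=0$, with $\kappa$ large and with $\theta$ close to $1$. We obtain $\varrho\ll Q^{-b/(d-1)+\varepsilon}$, and the theorem follows.
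\end{proof}

\begin{rem}\label{optimal}
Take $f=x_1^d+\dots+x_b^d$, and let $N=p^m$ with $p\nmid d$ and $d\mid m$. Then $E_f(1/N)=N^{-b/d}$. If $P\leq N$ is a power of $p$, the complete sum is a sum over $(N/P)^n$ boxes of size $P$. One of these sums has absolute value at least $P^nN^{-b/d}$. So no exponent greater than $(n-s)/d$ is possible in Theorem A.

For the same $f$, the box $[0,(N/(8b))^{1/d})^b\times[0,P)^s$ gives a sum of size $\gg N^{b/d}P^s$. So the exponent $(n-s)/d$ requires $P\gg N^{2/d}$.
\end{rem}

\section{Solutions of congruences in small boxes}\label{application}

\begin{proof}[Proof of Theorem C]
Put $\sigma=(1-2/\ell)b/d$, so that $\sigma>1$. Put $R=p^{m/(3\ell)}$, so that $P\geq R^3$. By orthogonality,
\begin{equation}\label{orth}
p^m\,\#\{x\in\cB\mid f(x)\equiv0\bmod p^m\}=\sum_{i=0}^m\ \sum_{a\in(\ZZ/p^i\ZZ)^\times}\ \sum_{x\in\cB}e\big(af(x)/p^i\big).
\end{equation}

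If $p^i>R$, then $i>m/(3\ell)\geq8\ell^6$. Theorem A for a complete system of residues gives $E_f(a/p^i)\ll p^{-i\sigma}$. So the series $\sum_{i\geq0}\sum_aE_f(a/p^i)$ converges absolutely, and its terms with $p^i>R$ contribute $O(R^{1-\sigma})$. By \eqref{orth} for complete systems of residues, its sum is $\mathfrak S_p(f)$.

Theorem A also applies to the inner sums of \eqref{orth} with $p^i>R$, because $P\geq p^{i/\ell}$ for $i\leq m$. These terms contribute $O(P^nR^{1-\sigma})$.

If $p^i\leq R$, then every class modulo $p^i$ contains $(P/p^i)^n(1+O(p^i/P))$ points of $\cB$. The inner sum is therefore $P^n\big(E_f(a/p^i)+O(p^i/P)\big)$. The total error from these terms is $O(P^{n-1}R^2)=O(P^n/R)$.

Altogether, the right side of \eqref{orth} equals $P^n\big(\mathfrak S_p(f)+O(R^{1-\sigma}+R^{-1})\big)$. This proves the theorem with $\tau=\min(1,\sigma-1)/(3\ell)$.
\end{proof}

\end{document}
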